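\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}^{2}(\mathbb{C})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp stability for the Ky Fan norm]{The sharp quantitative isoperimetric inequality for the Ky Fan norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C$ have area $s$ and Fraenkel asymmetry $\A(\Omega)$. We prove that the sum of the first $N$ eigenvalues of the Toeplitz operator with symbol $\one_\Omega$ on the Fock space falls short of its value for a disc by at least
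\[
c\,\frac{s^{N+1}e^{-s}}{(N-1)!\,(N+s)}\,\A(\Omega)^2,
\]
where $c>0$ is an absolute constant. The exponent $2$ is optimal, and so is the coefficient, up to an absolute factor, for every $N$ and $s$. In particular, discs are the only maximizers of the Ky Fan norm. This settles the remaining part of a conjecture of Nicola, Riccardi and Tilli. We also deduce stability estimates for the Schatten norms with the optimal dependence on the area.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be the Bargmann--Fock space of entire functions that are square integrable with respect to $e^{-\pi|z|^2}\,\mathrm{d}A(z)$, with orthonormal basis $e_k(z)=(\pi^k/k!)^{1/2}z^k$, $k\ge0$. A measurable set $\Omega\subset\C$ of area $0<|\Omega|<\infty$ defines a Toeplitz operator $T_\Omega$ through
\[
\langle T_\Omega F,G\rangle=\int_\Omega F(z)\overline{G(z)}e^{-\pi|z|^2}\,\mathrm{d}A(z).
\]
It is unitarily equivalent to a time-frequency localization operator with Gaussian window \cite{Daub}. It is positive and injective, and its trace is $|\Omega|$. We write $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\dots>0$ for its eigenvalues and
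\[
K_N(\Omega)=\sum_{j=1}^N\lambda_j(\Omega)
\]
for its \emph{Ky Fan norm}. For the centered disc $D_s$ of area $s$, the eigenfunction $e_{j-1}$ has eigenvalue
\begin{equation}\label{eq:disc}
\lambda_j(D_s)=\sum_{k\ge j}q_k(s),\qquad q_k(s)=e^{-s}\frac{s^k}{k!}.
\end{equation}

Nicola and Tilli \cite{NT} showed that discs, and only discs, maximize $\lambda_1$ among sets of given area. Nicola, Riccardi and Tilli proved the same for every $K_N$ within the class of radial sets \cite{NRT1}, and conjectured that discs are optimal among all sets \cite{NRT1,NRT2}. Abreu \cite[Theorem 1]{Abreu} then proved that
\begin{equation}\label{eq:abreu}
\delta_N(\Omega):=K_N(D_s)-K_N(\Omega)\ge0,\qquad s=|\Omega|,
\end{equation}
for every measurable $\Omega$ of finite area and every $N\geq1$. Whether other sets attain equality was left open \cite[Remark 1]{Abreu}; see also \cite{Zhang}.

We answer this question by bounding the deficit $\delta_N(\Omega)$ from below in terms of the \emph{Fraenkel asymmetry}
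\[
\A(\Omega)=\min_{z\in\C}\frac{|\Omega\triangle(z+D_s)|}{s}\in[0,2].
\]

\begin{theorem}[Sharp quantitative isoperimetric inequality for the Ky Fan norm]\label{thm:main}
There is an absolute constant $c>0$ such that, for every $N\ge1$ and every measurable $\Omega\subset\C$ with $0<s=|\Omega|<\infty$,
\begin{equation}\label{eq:main}
\sum_{j=1}^N\lambda_j(\Omega)\le\sum_{j=1}^N\lambda_j(D_s)-c\,\kappa_N(s)\,\A(\Omega)^2,
\end{equation}
where
\[
\kappa_N(s)=\frac{s^{N+1}e^{-s}}{(N-1)!\,(N+s)}.
\]
In particular, equality holds in \eqref{eq:abreu} if and only if $\Omega$ is a disc up to a null set.

Conversely, for every $N$ and $s$ there are smooth sets $\Omega$ of area $s$, with arbitrarily small positive asymmetry, such that $\delta_N(\Omega)\le12\,\kappa_N(s)\A(\Omega)^2$.
\end{theorem}

Thus $\inf\delta_N(\Omega)/\A(\Omega)^2$, taken over the sets of area $s$ that are not discs, lies between $c\,\kappa_N(s)$ and $12\,\kappa_N(s)$ for all $N$ and $s$. When $|N-s|\le\sqrt s$, the coefficient $\kappa_N(s)$ is comparable to the perimeter of $D_s$. For $N=1$ we get
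\[
\lambda_1(\Omega)\le1-e^{-s}-c\,\frac{s^2e^{-s}}{1+s}\,\A(\Omega)^2 .
\]
This determines the optimal dependence on the area in the set stability theorem of G\'omez, Guerra, Ramos and Tilli \cite{GGRT}.

\begin{remark}
The proof uses no compactness, so $c$ could be computed. We do not determine its best numerical value.
\end{remark}

Since Theorem \ref{thm:main} is uniform in $N$, it can be summed over $N$. This gives the following result for the Schatten norms $\|T\|_{S^p}=(\Tr T^p)^{1/p}$.

\begin{corollary}[Quantitative Schatten inequalities]\label{cor:schatten}
For $1<p<\infty$ there is $c_p>0$ such that, whenever $0<s=|\Omega|<\infty$,
\[
\|T_{D_s}\|_{S^p}^p-\|T_\Omega\|_{S^p}^p\ge c_p\min\{s^{p+1},s^{1/2}\}\,\A(\Omega)^2 .
\]
The dependence on $s$ is optimal. For $0<p<1$ one has $\Tr T_\Omega^p>\Tr T_{D_s}^p$ unless $\Omega$ is a disc up to a null set.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on an exact equation for the deficits of the dilates of $\Omega$. The equation has a nonnegative remainder, which measures how far multiplication by $z$ is from sending each eigenfunction to the next one. If the theorem failed, a nearly worst counterexample would have two properties. Its remainder would be small, so two consecutive eigenfunctions would satisfy $\sqrt\pi(z-z_0)f\approx\alpha g$ for some constants $z_0,\alpha$. It would also be nearly optimal for three consecutive Ky Fan norms, so $|f|^2e^{-\pi|z|^2}$ and $|g|^2e^{-\pi|z|^2}$ would be nearly constant on its boundary. Then $|z-z_0|$ is nearly constant there too, and the set is too close to a disc to be a counterexample.

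\subsection{Previous related work}
For $N=1$, the inequality $\delta_1(\Omega)\ge c(s)\A(\Omega)^2$ with an explicit function $c(s)$ is due to \cite{GGRT}, and Ramos \cite{Ramos} showed that its exponent is sharp. For $N\ge2$ we know of no earlier stability estimate, and uniqueness was known for radial sets \cite{NRT1}. Zhang \cite{Zhang} proved uniqueness for $\lambda_1+\varepsilon\lambda_2$ with $\varepsilon$ small. A spherical analogue of \eqref{eq:abreu} is studied in \cite{AbreuSphere}. For $p=2$, Nicola and Riccardi \cite{NR} proved Corollary \ref{cor:schatten}, and its analogue in every dimension, with a coefficient that is optimal for small $s$ and exponentially small for large $s$. They left the correct behavior for large $s$ open.

Several ideas below come from elsewhere. Dilating the symbol corresponds to the quantum attenuator, and the positivity of our remainder is the infinitesimal step in the majorization theorem of De Palma, Trevisan and Giovannetti \cite{DTG}. That theorem also underlies \eqref{eq:abreu}, through \cite{DePalma}. The use of logarithmic subharmonicity follows \cite{NT}. Testing a worst configuration by variations is in the spirit of \cite{CL,BBJ}.

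\subsection{Outline of the paper}
Section \ref{sec:dil} derives the equation for the deficits. Section \ref{sec:rigid} proves a rigidity estimate, which is the core of the argument. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Corollary \ref{cor:schatten} in Section \ref{sec:schatten}.

The letters $c,C$ denote positive absolute constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We write $x_\pm=\max\{\pm x,0\}$. Integrals over subsets of $\C$ are taken with respect to $\mathrm{d}A$.

\section{The Ky Fan deficit under dilations}\label{sec:dil}

\subsection{Husimi functions}
Let $k_z(w)=e^{\pi\bar zw-\pi|z|^2/2}$. The Husimi function of an operator $0\le\rho\le I$ is $u_\rho(z)=\langle\rho k_z,k_z\rangle\in[0,1]$, and $\int_\C u_\rho=\Tr\rho$. If $\Pi_F$ is the orthogonal projection onto $\C F$, then $u_{\Pi_F}=|F|^2e^{-\pi|z|^2}/\|F\|^2$. By Ky Fan's principle \cite[Proposition 2.1]{Abreu},
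\begin{equation}\label{eq:kyfan}
K_N(\Omega)=\max_P\Tr(PT_\Omega)=\max_P\int_\Omega u_P,
\end{equation}
where $P$ runs over the orthogonal projections of rank $N$. From \eqref{eq:kyfan} and the triangle inequality,
\begin{equation}\label{eq:lip}
|K_N(E)-K_N(\Omega)|\le|E\triangle\Omega|,\qquad
|\A(E)-\A(\Omega)|\le\frac{4|E\triangle\Omega|}{|\Omega|}.
\end{equation}

\begin{lemma}\label{lem:husimi}
Let $0\le\rho\le I$ and $u=u_\rho$. Then $|\nabla u|^2\le4\pi u(1-u)$. Moreover, on $\{u>0\}$,
\[
\Delta(\log u-u)\ge-8\pi(1-u).
\]
\end{lemma}

\begin{proof}
By Weyl translation it suffices to prove the gradient bound at $0$. Since $k_z=e_0+\sqrt\pi\,\bar ze_1+O(|z|^2)$,
\[
|\nabla u(0)|^2=4\pi|\langle\rho e_0,e_1\rangle|^2\le4\pi\big(\|\rho e_0\|^2-u(0)^2\big)\le4\pi u(0)(1-u(0)).
\]
Next, $ue^{\pi|z|^2}=\sum_k|(\rho^{1/2}e_k)(z)|^2$ has a subharmonic logarithm, so $\Delta\log u\ge-4\pi$. Finally, $\Delta(\log u-u)=(1-u)\Delta\log u-|\nabla u|^2/u$.
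\end{proof}

\subsection{The equation for the deficits}
Let $\Omega$ be bounded, and let $(F_j)_{j\ge1}$ be an orthonormal basis with $T_\Omega F_j=\lambda_jF_j$. Each $F_j$ lies in the range of $T_\Omega$ and is therefore of exponential type. So the mutually adjoint operators
\[
a^*F=\sqrt\pi\,zF,\qquad aF=F'/\sqrt\pi
\]
can be applied to it repeatedly. Put $b_{kj}=|\langle a^*F_j,F_k\rangle|^2$. Then $\|a^*F_j\|^2=\sum_kb_{kj}$ and $\|aF_j\|^2=\sum_kb_{jk}$. Summing $\|a^*F_j\|^2-\|aF_j\|^2=1$ over $j\le N$ gives
\begin{equation}\label{eq:ccr}
\sum_{j\le N<k}(b_{kj}-b_{jk})=N.
\end{equation}
Define the remainder
\begin{equation}\label{eq:R}
R_N(\Omega)=\sum_{j\le N<k}\big[(\lambda_j-\lambda_{N+1})b_{jk}+(\lambda_{N+1}-\lambda_k)b_{kj}\big].
\end{equation}
Every term is nonnegative. For any set $E$ of finite positive area we also define the normalized deficit
\[
Z_N(E)=\frac{\delta_N(E)}{|E|^2q_{N-1}(|E|)}\ge0 .
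\]
With this notation, \eqref{eq:main} reads $Z_N(\Omega)\ge c\A(\Omega)^2/(N+s)$.

\begin{proposition}\label{prop:ode}
Let $\Omega$ be bounded and let $\Omega_t$ be its dilate of area $t$. The functions $Z_N(t)=Z_N(\Omega_t)$ are locally Lipschitz on $(0,\infty)$. For almost every $t$, and any choice of eigenbasis,
\begin{equation}\label{eq:ode}
Z_N'(t)+Z_{N+1}(t)-Z_N(t)=-\widetilde R_N(t),\qquad
\widetilde R_N(t)=\frac{R_N(\Omega_t)}{t^3q_{N-1}(t)}.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $F$ we have $\langle T_{\Omega_t}F,F\rangle=t\int_{\Omega_1}|F(\sqrt tz)|^2e^{-\pi t|z|^2}$. Hence
\begin{equation}\label{eq:deriv}
t\frac{\mathrm{d}}{\mathrm{d}t}\langle T_{\Omega_t}F,F\rangle
=\int_{\Omega_t}\big(|F|^2+\operatorname{Re}(zF'\overline F)-\pi|z|^2|F|^2\big)e^{-\pi|z|^2}.
\end{equation}
This is bounded locally in $t$, uniformly for $\|F\|=1$. So $K_N(t)=K_N(\Omega_t)$ is locally Lipschitz by \eqref{eq:kyfan}.

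Fix a point $t$ of differentiability and an eigenbasis of $T_{\Omega_t}$. For $F=F_j$, the right side of \eqref{eq:deriv} equals
\[
\lambda_j+\lambda_j\|aF_j\|^2-\langle T_{\Omega_t}a^*F_j,a^*F_j\rangle
=\lambda_j+\sum_k(\lambda_jb_{jk}-\lambda_kb_{kj}).
\]
The function $t'\mapsto\sum_{j\le N}\langle T_{\Omega_{t'}}F_j,F_j\rangle$ touches $K_N$ from below at $t$, so the two have the same derivative there. On summing over $j\le N$, the terms with $k\le N$ cancel, and \eqref{eq:ccr} gives
\[
tK_N'=K_N-N\lambda_{N+1}+R_N=(N+1)K_N-NK_{N+1}+R_N .
\]
For a centered disc $b_{kj}=0$ unless $k=j+1$, so $R_N=0$. Subtracting the two equations,
\[
t\delta_N'=(N+1)\delta_N-N\delta_{N+1}-R_N .
\]
The weights $W_N=t^2q_{N-1}(t)$ satisfy $tW_N'=(N+1-t)W_N$ and $NW_{N+1}=tW_N$. Substituting $\delta_N=W_NZ_N$ yields \eqref{eq:ode}.
\end{proof}

Let $Y_M=Z_M+C_0$, where the real number $C_0$ does not depend on $M$. These functions also solve \eqref{eq:ode}. We differentiate $\sum_{k\le L}q_k(x)Y_{N+k}(s+x)$ in $x$, using $q_k'=q_{k-1}-q_k$ with $q_{-1}=0$, and integrate. For $y>0$ and $L\ge0$ this gives
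\begin{multline}\label{eq:duhamel}
Y_N(s)=\sum_{k=0}^Lq_k(y)Y_{N+k}(s+y)\\
+\int_0^y\Big[q_L(x)Y_{N+L+1}(s+x)+\sum_{k=0}^Lq_k(x)\widetilde R_{N+k}(s+x)\Big]\mathrm{d}x .
\end{multline}

\section{A rigidity estimate}\label{sec:rigid}

\begin{proposition}\label{prop:rigid}
There are absolute constants $\beta_0,C>0$ with the following property. Let $\Omega$ be bounded, of area $s\ge20$, and let $n$ be an integer with $|n-s|\le s/2$. Let $0<\beta\le\beta_0$ and $0\le\zeta\le\beta^2/s$. Put $q=q_n(s)$ and
\[
\Sigma_M(t)=K_M(D_t)-\zeta t^2q_{M-1}(t).
\]
Assume that:
\begin{enumerate}
\item[(i)] $K_M(E)\le\Sigma_M(|E|)+\beta(\beta+d)q$ if $|M-n|\le2$ and $d=|E\triangle\Omega|\le1$;
\item[(ii)] $K_M(\Omega)\ge\Sigma_M(s)-\beta^2q$ if $|M-n|\le1$;
\item[(iii)] $R_{n-1}(\Omega)+R_n(\Omega)\le\beta^2sq$.
\end{enumerate}
Then $\A(\Omega)\le C\beta$.
\end{proposition}

The proof occupies this section. We take $\beta_0$ small whenever needed, and we write $T=T_\Omega$ and $\lambda_j=\lambda_j(\Omega)$.

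\subsection{The functions $\Sigma_M$}
Set
\[
\Lambda=|n-s|+\sqrt s,\qquad\gamma=q(1+\zeta\Lambda^2),\qquad\tau_M=\Sigma_M'(s).
\]
By \eqref{eq:disc}, $\frac{\mathrm{d}}{\mathrm{d}t}K_M(D_t)=\sum_{k<M}q_k(t)$. Direct computation gives
\begin{align*}
2\Sigma_M-\Sigma_{M-1}-\Sigma_{M+1}&=q_M(t)\big[1+\zeta\big((t-M)^2-M\big)\big],\\
\Sigma_{M+1}'-\Sigma_M'&=q_M(t)\big[1+\zeta\big((t-M)^2+M-2t\big)\big],\\
-\Sigma_M''&=q_{M-1}(t)\big[1+\zeta\big((t-M-1)^2-M-1\big)\big].
\end{align*}
Let $|M-n|\le2$ and $|t-s|\le1$. Then $q_M(t)\asymp q_{M-1}(t)\asymp q$, because $n\asymp s$. Each bracket equals $1+\zeta(n-s)^2+O(\beta^2)$. Therefore, in this range,
\begin{equation}\label{eq:model}
2\Sigma_M-\Sigma_{M-1}-\Sigma_{M+1}\asymp\Sigma_{M+1}'-\Sigma_M'\asymp-\Sigma_M''\asymp\gamma .
\end{equation}
Since $\lambda_M-\lambda_{M+1}=2K_M-K_{M-1}-K_{M+1}$, assumptions (i) and (ii) now give
\begin{equation}\label{eq:gaps}
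\lambda_{n-1}-\lambda_n\ge c\gamma,\qquad\lambda_n-\lambda_{n+1}\asymp\gamma,\qquad\lambda_{n+1}-\lambda_{n+2}\ge c\gamma .
\end{equation}

We need two more estimates:
\begin{gather}
\min\{\tau_n,1-\tau_n\}\le C\gamma s/\Lambda,\label{eq:tail}\\
s-\Sigma_M(s)+\gamma\le C\Lambda\qquad(|M-n|\le1).\label{eq:mass}
\end{gather}
For \eqref{eq:tail}, note that $\tau_n=\sum_{k<n}q_k(s)-\zeta s(n+1-s)q_{n-1}(s)$. The last term is $O(\zeta s\Lambda q)=O(\gamma s/\Lambda)$. The smaller of $\sum_{k<n}q_k(s)$ and $\sum_{k\ge n}q_k(s)$ is at most $Cqs/\Lambda$. Indeed, if $|n-s|\le\sqrt s$ then $qs/\Lambda\asymp1$ by Stirling's formula. Otherwise we compare the tail with a geometric series of ratio $\min\{n/s,s/n\}$.

For \eqref{eq:mass}, we have
\[
s-K_M(D_s)=\sum_k(k-M)_+q_k(s)\le|s-M|+\sqrt s .
\]
Also $q\le Cs^{-1/2}$, so $\zeta s^2q_{M-1}(s)$ and $\gamma$ are $O(\sqrt s)$.

\subsection{Nearly optimal projections}
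Let $P_M$ be the orthogonal projection onto the span of $F_1,\dots,F_M$. Put $f=F_n$ and $g=F_{n+1}$, and decompose
\begin{equation}\label{eq:shift}
\sqrt\pi\,zf=\sqrt\pi\,z_0f+\alpha g+\sqrt s\,(v_-+v_+),
\end{equation}
where $z_0,\alpha\in\C$, $v_-\in\operatorname{ran}P_{n-1}$ and $v_+\in\ker P_{n+1}$. Keeping only some of the terms in \eqref{eq:R} and using (iii),
\begin{align*}
\langle(T-\lambda_n)v_-,v_-\rangle&=\frac1s\sum_{j<n}(\lambda_j-\lambda_n)b_{jn}\le\frac{R_{n-1}}s\le\beta^2\gamma,\\
\langle(\lambda_{n+1}-T)v_+,v_+\rangle&=\frac1s\sum_{k>n+1}(\lambda_{n+1}-\lambda_k)b_{kn}\le\frac{R_n}s\le\beta^2\gamma.
\end{align*}
With \eqref{eq:gaps}, this implies
\begin{equation}\label{eq:v}
\|v_\pm\|^2\le C\beta^2,\qquad|\langle(T-\lambda_n)v_\pm,v_\pm\rangle|\le C\beta^2\gamma .
\end{equation}
By \eqref{eq:ccr} and \eqref{eq:gaps}, we also have
\begin{equation}\label{eq:alpha}
|\alpha|^2=b_{n+1,n}\le n+\sum_{j\le n<k}b_{jk}\le n+\frac{R_n}{\lambda_n-\lambda_{n+1}}\le Cs .
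\end{equation}

Let $\mathcal P$ be the following list of eleven orthogonal projections, where $\theta$ runs over $\{\pm1,\pm i\}$:
\[
P_{n-1},\quad P_n,\quad P_{n+1},\quad P_{n-1}+\Pi_{f+\theta v_+},\quad P_n-\Pi_{f+\theta v_-}.
\]
Those of the fourth type have rank $n$, and those of the fifth type have rank $n-1$. By \eqref{eq:v}, the Rayleigh quotient of $T$ at $f+\theta v_\pm$ is $\lambda_n+O(\beta^2\gamma)$. Hence, by (ii), each $P\in\mathcal P$ of rank $M$ satisfies
\begin{equation}\label{eq:near}
\int_\Omega u_P\ge\Sigma_M(s)-C\beta^2\gamma .
\end{equation}
For such a $P$ define
\[
h_P=\sigma\,\frac{u_P-\tau_M}{\gamma},\qquad\text{where }\sigma=\one_\Omega-\one_{\Omega^c}.
\]
The next lemma says that $\Omega$ is nearly the superlevel set $\{u_P>\tau_M\}$.

\begin{lemma}\label{lem:sign}
For every $P\in\mathcal P$ we have $\int_\C(\beta-h_P)_+\le C\beta^2$. Moreover, $\tau_{n-1}>0$ and $\tau_{n+1}<1$.
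\end{lemma}

\begin{proof}
Let $G$ be a subset of $\Omega$ or of $\Omega^c$ with $d=|G|\le1$, and let $E=\Omega\triangle G$. By \eqref{eq:kyfan}, (i) and \eqref{eq:model},
\[
\int_Eu_P\le\Sigma_M(s)+\tau_M(|E|-s)-c\gamma d^2+\beta(\beta+d)\gamma .
\]
Here $\int_Eu_P=\int_\Omega u_P-\int_G\sigma u_P$ and $|E|-s=-\int_G\sigma$. Using \eqref{eq:near}, we find
\[
\int_G(\beta-h_P)\le C\beta(\beta+d)-cd^2 .
\]
The right side is negative for $d=1$. So $\{h_P<\beta\}$ meets each of $\Omega$ and $\Omega^c$ in a set of area less than $1$. We may therefore take these two sets as $G$. The right side is always $O(\beta^2)$, which proves the first claim.

If $\tau_{n-1}\le0$, then $h_{P_{n-1}}\le0$ on all of $\Omega^c$. If $\tau_{n+1}\ge1$, then $h_{P_{n+1}}\le0$ on all of $\Omega$. Both are impossible by what we have just shown.
\end{proof}

Let $\rho$, $\tau$ and $h$ be the averages over $\mathcal P$ of $P$, $\tau_{\operatorname{rank}P}$ and $h_P$, respectively. Put $u=u_\rho$, so that $h=\sigma(u-\tau)/\gamma$. Lemma \ref{lem:sign}, together with \eqref{eq:model}, \eqref{eq:tail}, \eqref{eq:mass} and \eqref{eq:near}, gives
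\begin{equation}\label{eq:tau}
c\gamma\le\min\{\tau,1-\tau\}\le C\gamma s/\Lambda,\qquad\int_\Omega(1-u)\le C\Lambda .
\end{equation}
We also put $\omega=\sum_{P\in\mathcal P}(\beta-h_P)_+$. Then
\begin{equation}\label{eq:omega}
h_-\le\omega,\qquad\int_\C\omega\le C\beta^2 .
\end{equation}

\subsection{Locating the circle}

\begin{lemma}\label{lem:circle}
There is $0\le r\le C\sqrt s$ such that the function
\[
\psi(z)=\min\Big\{1,\ \beta+\frac{\big||z-z_0|-r\big|}{\sqrt s}\Big\}
\]
satisfies $\psi\le C\min\{h_+,1\}+C\omega$ everywhere.
\end{lemma}

\begin{proof}
Let $X=\beta+\sum_{P\in\mathcal P}|h_P|$. Since $|h_P|\le h_P+2(\beta-h_P)_+$ and $\beta\le h+\omega$, we have $X\le12h+3\omega$. As $\psi\le1$, it suffices to prove that $\psi\le CX$ at the points where $X$ is smaller than a suitable absolute constant. Fix such a point $z$.

Put $\gamma_1=\tau_n-\tau_{n-1}$ and $\gamma_2=\tau_{n+1}-\tau_n$. Both are comparable to $\gamma$ by \eqref{eq:model}. If $F$ is $f$ or $f+\theta v_\pm$, then $\Pi_F$ is the difference of two members of $\mathcal P$, of ranks $n$ and $n-1$. Hence $|u_{\Pi_F}(z)-\gamma_1|\le\gamma X$. Also $\|F\|^2=1+O(\beta^2)=1+O(X)$. The same reasoning applies to $\Pi_g=P_{n+1}-P_n$. Thus
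\[
|F(z)|^2e^{-\pi|z|^2}=\gamma_1(1+O(X)),\qquad|g(z)|^2e^{-\pi|z|^2}=\gamma_2(1+O(X)).
\]
In particular $f(z)\ne0$, and $|1+\theta v_\pm(z)/f(z)|^2=1+O(X)$ for all four values of $\theta$. Subtracting the relations for $\theta$ and $-\theta$ shows that $v_\pm(z)/f(z)=O(X)$.

Now divide \eqref{eq:shift} by $f(z)$ and use \eqref{eq:alpha}:
\[
\sqrt\pi\,|z-z_0|=|\alpha|\sqrt{\gamma_2/\gamma_1}+O(\sqrt s\,X).
\]
The lemma follows with $r=|\alpha|\sqrt{\gamma_2/(\pi\gamma_1)}$.
\end{proof}

\subsection{The size of the boundary}
Since $\Omega$ has no regularity, we measure its boundary at the scale $\ell=\beta/\sqrt s$. Let $\nu$ be the uniform probability measure on $\{|\xi|<\ell\}$, and let
\[
m(z)=\int|\one_\Omega(z+\xi)-\one_\Omega(z)|\,\mathrm{d}\nu(\xi)=\sigma(z)\,(\one_\Omega-\one_\Omega*\nu)(z).
\]
This function has bounded support, and $0\le m\le1$.

\begin{lemma}\label{lem:flux}
We have $\int_\C m\psi\le C\beta^2$.
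\end{lemma}

\begin{proof}
By Lemma \ref{lem:circle} and \eqref{eq:omega}, it suffices to show that
\begin{equation}\label{eq:flux}
\int_\C m\min\{h_+,1\}\le C\beta^2 .
\end{equation}
Lemma \ref{lem:husimi} shows that $\sqrt{1-u}$ is $\sqrt\pi$-Lipschitz. So for $|\xi|\le\ell$, \eqref{eq:tau} gives
\begin{equation}\label{eq:shifted}
\begin{aligned}
\int_{\Omega+\xi}(1-u)&\le2\int_\Omega(1-u)+2\pi\ell^2s\le C\Lambda,\\
\int_{\Omega^c+\xi}u&=\Tr\rho-s+\int_{\Omega+\xi}(1-u)\le C\Lambda .
\end{aligned}
\end{equation}

Suppose first that $\tau\le1/2$. Let $\Phi(x)=\log x-x$ and
\[
U=\Phi(\max\{u,\tau/2\})-\Phi(\tau).
\]
The function $U$ has the sign of $u-\tau$. We have $0\le\Phi'\le2/\tau$ on $[\tau/2,1]$ and $\Phi'\ge1/(6\tau)$ on $[\tau/2,3\tau/2]$. Since $\tau\ge c\gamma$, it follows that
\begin{equation}\label{eq:Ulower}
\sigma U\ge\frac\gamma\tau\big(c\min\{h_+,1\}-2h_-\big).
\end{equation}
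A maximum of subsolutions is a subsolution, so Lemma \ref{lem:husimi} gives $\Delta U\ge-8\pi(1-u)$ in the sense of distributions. By the mean value formula,
\[
U-U*\nu\le8\pi\,\Gamma*(1-u),
\]
where $\Gamma\ge0$ is a radial kernel supported in $\{|\xi|\le\ell\}$ with $\int\Gamma=\ell^2/8$. Consequently, by \eqref{eq:shifted},
\begin{equation}\label{eq:Uupper}
\int_\C m\sigma U=\int_\Omega(U-U*\nu)\le C\ell^2\Lambda=C\beta^2\Lambda/s .
\end{equation}
Since $\tau/\gamma\le Cs/\Lambda$ by \eqref{eq:tau}, the estimates \eqref{eq:Ulower}, \eqref{eq:Uupper} and \eqref{eq:omega} prove \eqref{eq:flux}.

If $\tau>1/2$, we replace $(\rho,\tau,\Omega)$ with $(I-\rho,1-\tau,\Omega^c)$. This changes neither $h$ nor $m$. The new $U$ differs from a constant by an integrable function, because $u$ is integrable. So the identity in \eqref{eq:Uupper} holds with $\Omega^c$ in place of $\Omega$. We conclude as before, using the second line of \eqref{eq:shifted}.
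\end{proof}

\subsection{From the boundary to the set}

\begin{lemma}\label{lem:geom}
Let $|E|=1$, $L\ge1$ and $0\le r\le L$. For $0\le\chi\in C_c^\infty(\C)$ put
\[
b=\|\chi-\one_E\|_{L^1}+\int_\C\min\{1,||z|-r|\}\,|\nabla\chi| .
\]
Then $\A(E)\le C_Lb$, where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Since $\A\le2$, we may assume that $b$ is small in terms of $L$. Write $B_r=\{|z|<r\}$.

Integration along rays bounds the integral of $\chi$ over the circle $|z|=t$ by $\int_{|z|>t}|\nabla\chi|$. Integrating in $t$ gives $\int_{r<|z|<r+2}\chi\le2b$. Let $\phi=\min\{1,(|z|-r-1)_+\}$. The Sobolev inequality gives
\[
\int_E\phi\chi\le\|\phi\chi\|_{L^2}\le\|\nabla(\phi\chi)\|_{L^1}\le3b .
\]
Hence $|E\setminus B_r|\le6b$. In particular, $|E\cap B_r|\ge1/2$.

Inside $B_r$ we use the weighted Poincar\'e inequality (cf.\ \cite{BS})
\[
\int_{B_r}|\chi-\overline\chi|\le C\int_{B_r}(r-|z|)|\nabla\chi|,
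\]
where $\overline\chi$ is the mean of $\chi$ on $B_{r/2}$. It follows from the usual Poincar\'e inequality on $B_{r/2}$ and the bound
\[
\int_{B_r}|\chi(z)-\chi(z/2)|\le\int_{1/2}^1\int_{B_r}r|\nabla\chi(tz)|\,\mathrm{d}A(z)\,\mathrm{d}t\le4\int_{B_r}(r-|z|)|\nabla\chi| .
\]
We obtain
\[
|1-\overline\chi|\,|E\cap B_r|+\overline\chi\,|B_r\setminus E|\le CLb .
\]
This forces $\overline\chi\ge1/2$, and then $|B_r\setminus E|\le CLb$. Finally, $\A(E)\le2|E\triangle B_r|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $\chi$ be the convolution of $\one_\Omega$ with a standard mollifier of radius $\ell$. Then $|\chi-\one_\Omega|\le Cm$ and $|\nabla\chi|\le Cm/\ell$. Since $\psi\ge\beta$, Lemma \ref{lem:flux} gives
\[
\|\chi-\one_\Omega\|_{L^1}\le C\beta,\qquad\int_\C\psi|\nabla\chi|\le C\beta\sqrt s .
\]
After the change of variables $z\mapsto(z-z_0)/\sqrt s$, Lemma \ref{lem:geom} applies with an absolute $L$ and with $b\le C\beta$.
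\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

\subsection{The range where $N$ is comparable to $s$}
Define
\[
w(M,t)=\frac{(t-2|M-t|-20)_+}{t^2}.
\]
Then $0\le w(M,t)\le1/t$. If $w(N,s)>0$, then $s>20$ and $|N-s|<s/2-10$, and
\begin{equation}\label{eq:w}
|w(M,t)-w(N,s)|\le C/s^2\qquad\text{for }|M-N|\le3,\ |t-s|\le2 .
\end{equation}

\begin{proposition}\label{prop:barrier}
There is an absolute constant $\varepsilon>0$ such that
\[
Z_M(E)\ge\varepsilon\,w(M,|E|)\,\A(E)^2
\]
for all $M\ge1$ and all sets $E$ of finite positive area.
\end{proposition}

\begin{proof}
Let $0<\varepsilon\le1/4$, and suppose that
\[
\eta=\sup_{M,E}\big[\varepsilon\,w(M,|E|)\A(E)^2-Z_M(E)\big]>0 .
\]
Since $Z_M\ge0$ by \eqref{eq:abreu}, we have $\eta\le1/20$. By \eqref{eq:lip}, the supremum is unchanged if $E$ is required to be bounded. Choose $N$ and a bounded set $\Omega$, of area $s$, such that
\[
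\beta^2w(N,s)-\zeta\ge\eta-\eta^2/4,
\]
where $\beta=\sqrt\varepsilon\,\A(\Omega)\le1$ and $\zeta=Z_N(\Omega)\geq0$. Then $\beta>0$, $w(N,s)>0$ and $\beta^2/s\ge\zeta+\eta/2$. In particular, $\zeta\le\beta^2/s$ and $\eta^2/4\le\beta^2/s^2$.

Let $s\le t\le s+1$, $|M-N|\le3$ and $d=|E\triangle\Omega_t|\le1$. Since dilations preserve the asymmetry, \eqref{eq:lip} gives $\varepsilon\A(E)^2\ge\beta^2-8\beta d/s$. The definition of $\eta$ and \eqref{eq:w} then give
\begin{equation}\label{eq:touch}
Z_M(E)\ge\varepsilon\,w(M,|E|)\A(E)^2-\eta\ge\zeta-\frac{C_1\beta(\beta+d)}{s^2},
\end{equation}
with an absolute constant $C_1$. So the functions
\[
Y_M(t)=Z_M(\Omega_t)-\zeta+C_1\beta^2/s^2,\qquad N\le M\le N+3,
\]
are nonnegative on $[s,s+1]$, while $Y_N(s)=C_1\beta^2/s^2$.

Apply \eqref{eq:duhamel} with $L=2$ and $y\le1$. Every term on its right side is nonnegative, and $q_k(x)\ge c$ for $k\le2$ and $1/2\le x\le1$. It follows that there is $t\in[s+\frac12,s+1]$ with
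\begin{equation}\label{eq:good}
Y_N(t)+Y_{N+1}(t)+Y_{N+2}(t)+\widetilde R_N(t)+\widetilde R_{N+1}(t)\le C\beta^2/s^2 .
\end{equation}

Put $n=N+1$. Then $t\ge20$, $|n-t|\le t/2$ and $\zeta\le2\beta^2/t$. Recall that
\[
K_M(E)=\Sigma_M(|E|)-|E|^2q_{M-1}(|E|)\,(Z_M(E)-\zeta),
\]
and that $q_{M-1}(|E|)\asymp q_n(t)$ in the range considered. Thus \eqref{eq:touch} and \eqref{eq:good} show that $\Omega_t$ satisfies the hypotheses of Proposition \ref{prop:rigid} with $C_2\beta$ in place of $\beta$, where $C_2$ is absolute. The only further requirement is $C_2\beta\le\beta_0$, which holds for small $\varepsilon$. Therefore
\[
\A(\Omega)\le CC_2\beta=CC_2\sqrt\varepsilon\,\A(\Omega).
\]
Since $\A(\Omega)>0$, this is a contradiction when $\varepsilon$ is a small enough absolute constant.
\end{proof}

\subsection{The whole range}
Let $N$ and $s$ be arbitrary. By \eqref{eq:lip} we may assume that $\Omega$ is bounded. Put $y=200(N+s)$. Formula \eqref{eq:duhamel} with $Y_M=Z_M\ge0$ and Proposition \ref{prop:barrier} give
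\[
Z_N(\Omega)\ge\sum_{k\ge0}q_k(y)Z_{N+k}(\Omega_{s+y})\ge\varepsilon\A(\Omega)^2\sum_{k\ge0}q_k(y)\,w(N+k,s+y).
\]
If $|k-y|\le y/8$, then the numerator of $w(N+k,s+y)$ is at least $y/2$, so $w(N+k,s+y)\ge1/(8y)$. By Chebyshev's inequality, these values of $k$ carry Poisson weight at least $1-64/y\ge1/2$. Hence
\[
Z_N(\Omega)\ge\frac{\varepsilon\,\A(\Omega)^2}{3200\,(N+s)},
\]
which is \eqref{eq:main}. The equality statement follows, because $\A(\Omega)=0$ only for discs up to null sets, and $K_N$ is translation invariant.

\subsection{Optimality}
Fix $N$ and $s$, and abbreviate $q_k=q_k(s)$. For $0<\epsilon<s$, the set
\[
E_\epsilon=\{z=|z|e^{i\theta}:\pi|z|^2<s+\epsilon\cos2\theta\}
\]
is smooth and has area $s$. The operator $T_{E_\epsilon}$ depends smoothly on $\epsilon$ in operator norm, and
\[
\langle T_{E_\epsilon}e_j,e_k\rangle=\frac1{2\pi}\int_0^{2\pi}e^{i(j-k)\theta}\int_0^{s+\epsilon\cos2\theta}\sqrt{q_j(t)q_k(t)}\,\mathrm{d}t\,\mathrm{d}\theta .
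\]
The first order term is $\frac\epsilon2\sqrt{q_jq_k}$ if $|j-k|=2$, and it vanishes otherwise. The second order diagonal term is $\epsilon^2q_j'/4$, and $\sum_{j<N}q_j'=-q_{N-1}$. The eigenvalues of $T_{D_s}$ are simple, and those belonging to $e_j$ and $e_{j+2}$ differ by $q_{j+1}+q_{j+2}$. Second order perturbation theory \cite{Kato} therefore gives, with $q_{-1}=0$,
\begin{align*}
\delta_N(E_\epsilon)&=\frac{\epsilon^2}4\Big(q_{N-1}-\frac{q_{N-1}q_{N+1}}{q_N+q_{N+1}}-\frac{q_{N-2}q_N}{q_{N-1}+q_N}\Big)+O_{N,s}(\epsilon^3)\\
&=\frac{\epsilon^2q_{N-1}}4\cdot\frac{N+2s+1}{(N+s)(N+s+1)}+O_{N,s}(\epsilon^3).
\end{align*}

On the other hand, $|E_\epsilon\triangle D_s|=2\epsilon/\pi$. Since $E_\epsilon=-E_\epsilon$, every $z\in\C$ satisfies
\[
|D_s\triangle(D_s+z)|\le|(D_s-z)\triangle(D_s+z)|\le2|E_\epsilon\triangle(D_s+z)| .
\]
Hence $|E_\epsilon\triangle D_s|\le3|E_\epsilon\triangle(D_s+z)|$, and so
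\[
\frac{2\epsilon}{3\pi s}\le\A(E_\epsilon)\le\frac{2\epsilon}{\pi s}.
\]
It follows that
\[
\limsup_{\epsilon\to0}\frac{\delta_N(E_\epsilon)}{\A(E_\epsilon)^2}\le\frac{9\pi^2}8\cdot\frac{s^2q_{N-1}}{N+s}<12\,\kappa_N(s).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Corollary 1}\label{sec:schatten}

In this section constants may depend on $p$. For $0\le t\le1$ put
\[
x_j=x_j(t)=(1-t)\lambda_j(\Omega)+t\lambda_j(D_s).
\]
By \eqref{eq:disc}, $x_N-x_{N+1}\ge tq_N(s)$. Differentiating $\sum_{j\le L}x_j^p$ in $t$, summing by parts and letting $L\to\infty$, we obtain
\begin{equation}\label{eq:abel}
\Tr T_{D_s}^p-\Tr T_\Omega^p=p\int_0^1\sum_{N\ge1}\delta_N(\Omega)\big(x_N^{p-1}-x_{N+1}^{p-1}\big)\,\mathrm{d}t .
\end{equation}
For $p>1$, the boundary term $\delta_Lx_L^{p-1}$ tends to zero uniformly in $t$. For $0<p<1$ we may assume that $\Tr T_\Omega^p<\infty$, since $\Tr T_{D_s}^p$ is finite. Then $\delta_L\le\sum_{j>L}\lambda_j(\Omega)$ implies
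\[
\delta_Lx_L^{p-1}\le(1-t)^{p-1}\sum_{j>L}\lambda_j(\Omega)^p,
\]
whose integral tends to zero. So \eqref{eq:abel} holds in both cases. If $0<p<1$ and $\Omega$ is not a disc, then Theorem \ref{thm:main} shows that every term in \eqref{eq:abel} is negative for $t>0$. This proves the last assertion of the corollary.

Now let $p>1$. All terms in \eqref{eq:abel} are nonnegative, and for $t\ge1/2$,
\[
x_N^{p-1}-x_{N+1}^{p-1}\ge\min\{1,p-1\}\,x_N^{p-2}(x_N-x_{N+1})\ge c\,x_N^{p-2}q_N(s).
\]
If $s\le1$, we keep only $N=1$. Then $x_1\asymp q_1(s)\asymp s$ and $\kappa_1(s)\asymp s^2$, so Theorem \ref{thm:main} gives the lower bound $cs^{p+1}\A(\Omega)^2$. If $s\ge1$, we keep the terms with $s\le N\le s+\sqrt s$. There are at least $\sqrt s/2$ of them, and each has $x_N\asymp1$, $q_N(s)\asymp s^{-1/2}$ and $\kappa_N(s)\asymp s^{1/2}$. Their sum is at least $c\sqrt s\,\A(\Omega)^2$.

To see that the dependence on $s$ is optimal, let $Q$ be a centered square of area $s$. Its asymmetry is a fixed positive number. For $s\le1$ we have $\lambda_1(Q)\ge\int_Qe^{-\pi|z|^2}\ge s-Cs^2$, so
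\[
\Tr T_{D_s}^p-\Tr T_Q^p\le s^p-\lambda_1(Q)^p\le Cs^{p+1}.
\]
For $s\ge1$ we use $x-x^p\le C(x-x^2)$ on $[0,1]$ to get
\[
\Tr T_{D_s}^p-\Tr T_Q^p\le C\Tr(T_Q-T_Q^2)=C\int_Q\int_{Q^c}e^{-\pi|z-z'|^2}\le C\sqrt s .
\]
This completes the proof. \qed

\end{document}
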